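# Nonlinear Causal Discovery with Two Invalid Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variables (IVs) make it possible to learn a directed acyclic graph despite unobserved confounding. Existing results typically need at least as many IVs as primary variables, together with exclusion restrictions or linear causal effects. We show that for nonlinear additive mechanisms, two continuous IVs suffice for any number of variables, even if both act directly on every variable. The errors may be arbitrarily dependent, and neither faithfulness nor generic mechanisms are assumed. Under a rank condition and mild conditions on the error density, two models generate the same distribution exactly when the equations of one are constant linear combinations of those of the other. This identifies the ancestral relationships among models with nonlinear edges, and the graph and all causal effects among models with sublinear mechanisms. When parents interact, the number of IVs needed is bounded in terms of the interaction degree alone. We also treat a single IV and discrete IVs, and give a consistent estimator of the graph.

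## 1 Introduction

A directed acyclic graph (DAG) describes how a system responds to interventions, and learning it from observational data is the goal of causal discovery. Unobserved confounders are a main obstacle. In their presence, conditional independence tests recover only a partial ancestral graph (Colombo et al., 2012). Nonlinear additive noise models are identifiable when the errors are independent (Hoyer et al., 2008; Bühlmann et al., 2014), but their extensions to confounded systems restrict the confounding. For instance, Agrawal et al. (2023) assumed that it is pervasive, and Li et al. (2024) assumed jointly Gaussian errors and sublinear mechanisms. Instrumental variables (IVs) offer a way to leave it unspecified.

For one treatment and one outcome, much is known about IVs that may violate the exclusion restriction. A linear effect is identified if a majority or plurality of the IVs are valid (Kang et al., 2016; Guo et al., 2018), if some are valid and their interactions are relevant (Sun et al., 2023), or if the errors are suitably heteroscedastic (Lewbel, 2012). Nonlinear effects can be identified through control functions (Newey et al., 1999), and valid IVs with small support can suffice when they are independent of the errors (Torgovitsky, 2015; Saengkyongam et al., 2022). These results take the causal direction as known.

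For an unknown DAG on $p$ variables, Chen et al. (2024) required a majority of valid IVs for each variable. Zou et al. (2025), our starting point, allowed the IVs to act nonparametrically and required only one valid IV per variable. They assumed mutually independent IVs and linear effects among the primary variables, and left nonlinear effects as an open problem. Zou et al. (2026) replaced validity by heteroscedasticity, again with linear effects and at least $p$ IVs. Nonlinear systems with additive exogenous shifts have been studied in econometrics (Matzkin, 2008; Berry and Haile, 2018; Duffy and Mavroeidis, 2026) and representation learning (Saengkyongam et al., 2024). Those results need no acyclicity, but their shifts vary in $p$ independent directions, so at least $p$ IVs are again needed. A constant number of environments is known to suffice when the environments change variances, either in linear models (Rothenhäusler et al., 2015) or with independent Gaussian errors (Montagna, 2026).

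In this paper, we show that neither valid IVs nor a growing number of IVs are needed for nonlinear mechanisms. Two continuous IVs that merely shift the equations determine a confounded causal additive model of any size, up to a constant matrix (Theorem 1). This ambiguity is unavoidable, and Theorem 2 shows when the graph and the effects are unaffected by it. If each variable interacts with at most $d$ others, $2(d+1)^2$ IVs suffice. For analytic mechanisms $4d+2$ suffice, which is the right order in $d$.

The proof follows a critical point of the conditional density as the IVs vary. Critical points were used for identification by Matzkin (2008) and Berry and Haile (2018), and Hessians at such points by Montagna (2026). We also use the classical fact that local isometries are affine, as did Horan et al. (2021). Two steps are new. First, although the critical point traces only a surface in $\mathbb R^p$, each entry of the Hessian involves only two coordinates, so an identity on that surface extends to an open set. Second, a continuation argument carries the conclusion to all of $\mathbb R^p$ without analyticity.

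Section 2 sets up the model, Section 3 gives the identification results, Section 4 treats estimation, and Section 5 discusses what remains open. Examples of non-identification and all proofs are in the Appendix.

We write $D$ for the Jacobian, $\nabla^2$ for the Hessian, $\partial_i$ for the $i$th partial derivative, and $\|\cdot\|$ for the Euclidean norm. For an index set $S$, $y_S$ is a subvector of $y$, and $V_S$ consists of the rows of a matrix $V$ indexed by $S$. A critical point is nondegenerate if the Hessian there is nonsingular. The empirical mean is $\hat{\mathbb E}_n$.

## 2 Causal graphical model

Let $Y\in\mathbb R^p$ be the primary variables and $X\in\mathbb R^q$ the IVs. Except in Theorem 4, $X$ takes values in an open set $\mathcal X$, and every nonempty open subset of $\mathcal X$ has positive probability. The set $\mathcal X$ may be arbitrarily small, and the IVs may be dependent. Consider the structural equation model

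$$
Y_j=f_j(Y)+g_j(X)+\varepsilon_j,\quad j=1,\dots,p,\qquad (\varepsilon_1,\dots,\varepsilon_p)\perp\!\!\!\perp X, \tag{1}
$$

where $f\in C^2(\mathbb R^p,\mathbb R^p)$ and $g\in C^1(\mathcal X,\mathbb R^p)$. The graph $G$ has an edge $i\to j$ when $\partial_if_j\not\equiv0$, and is required to be acyclic. We write $\mathrm{pa}_G(j)$ and $\mathrm{an}_G(j)$ for the parents and ancestors of $j$. A parent $i$ of $j$ is *unmediated* if the edge is the only directed path from $i$ to $j$. The *ancestral relation graph* (ARG) has an edge $i\to j$ whenever $i\in\mathrm{an}_G(j)$.

Unobserved confounders are absorbed in $\varepsilon$, whose joint law is unknown. Every IV may enter every equation, so none need be valid. Linear $f$ gives the partially linear model of Zou et al. (2025).

Put $T(y)=y-f(y)$, so that (1) reads $T(Y)=g(X)+\varepsilon$. By acyclicity, $T$ is a $C^2$ diffeomorphism of $\mathbb R^p$ with $\det DT\equiv1$.

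**Definition 1 (Interaction degree).** Let $N_f(i)=\{i\}\cup\{l:\partial_i\partial_lf\not\equiv0\}$. The class $\mathcal M_d$ consists of all models (1) with $|N_f(i)|\le d+1$ for every $i$.

Thus $\mathcal M_0$ is the class of causal additive models, $f_j(y)=\sum_if_{ij}(y_i)$, on arbitrary DAGs. Unrestricted mechanisms on a DAG whose in-degrees and out-degrees are at most $s$ belong to $\mathcal M_{s(s-1)}$.

Two models are *equivalent* if they generate the same law of $(X,Y)$. Objects belonging to a competing model carry a tilde.

**Definition 2 (Recombination).** A model is a recombination of $(f,g,\varepsilon)$ if, for an invertible matrix $M$ and vectors $a,b$,

$$
\tilde T=MT+a,\qquad \tilde g=Mg+b,\qquad \tilde\varepsilon\overset{d}{=}M\varepsilon+a-b .
$$

A recombination is always equivalent to the original model, as one sees by applying $M$ to $T(Y)=g(X)+\varepsilon$. For the graph $1\to2$, for example, we may add $\beta y_1$ to $f_2$ while subtracting $\beta g_1$ from $g_2$ and $\beta(f_1+\varepsilon_1)$ from $\varepsilon_2$. When $f$ is linear, recombination can produce every DAG, which is why linear models need further restrictions on the IVs. The next example shows the kind of model we can nevertheless identify.

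**Example 1.** On any DAG, let $q=2$, $0\in\mathcal X$, and

$$
Y_j=\sum_{i\in\mathrm{pa}_G(j)}c_{ij}(1-\cos Y_i)+X_1+jX_2+\varepsilon_j ,
$$

where $\varepsilon$ has a centered multivariate $t$ distribution with any nonsingular scatter matrix. No IV is valid, the errors are homoscedastic, dependent and non-Gaussian, and $q<p$ once $p\ge3$. Theorems 1 and 2 imply that, for all values of the $c_{ij}$, the graph and causal effects are identified among additive models with sublinear mechanisms.

## 3 Identification of the causal graph and effects

The following assumptions concern the true model only.

**Assumption 1.** The error $\varepsilon$ has a $C^2$ density $\rho$ with at least one nondegenerate critical point $m$.

A mode with nonsingular Hessian is the typical case. We write $H=\nabla^2\rho(m)$.

**Assumption 2.** There is no $v\ne0$ for which $v^T\nabla\rho$ vanishes on a nonempty open set.

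Every real analytic density satisfies Assumption 2, since otherwise it would be constant along all lines in direction $v$. In particular, the assumption holds if $\varepsilon$ is the sum of an arbitrary confounding term and independent nonsingular Gaussian noise.

Define

$$
\mu(x)=T^{-1}\{m+g(x)\}.
$$

This is a critical point of the density of $Y$ given $X=x$. If $m$ is the mode of $\rho$, then $\mu(x)$ is the conditional mode of $Y$.

**Assumption 3 (Relevance of order $k$).** At some $x_0\in\mathcal X$, every set of at most $k$ rows of $D\mu(x_0)$ is linearly independent.

This is a property of the observed distribution. For $k=2$, it says that no two primary variables respond proportionally to the IVs at $x_0$. Writing $y^0=\mu(x_0)$, we have $D\mu(x_0)=DT(y^0)^{-1}Dg(x_0)$. Hence, if $q\ge\min(k,p)$, then for every $f$, $\rho$ and $g(x_0)$ the assumption fails only for a Lebesgue null set of matrices $Dg(x_0)$. It holds for all $k$ when $Dg(x_0)$ has rank $p$. In Example 1, $D\mu(0)$ has rows $(1,j)$, so it holds with $k=2$.

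Our main result is the following.

**Theorem 1.** *Suppose that the true model belongs to $\mathcal M_d$ and satisfies Assumptions 1–3 with $k=2(d+1)^2$. Then a model in $\mathcal M_d$ is equivalent to it if and only if it is a recombination of it. In particular, $k=2$ suffices for additive models, for every $p$ and every DAG.*

*If $f$ and $\tilde f$ are real analytic, the same holds with $k=4d+2$ and without Assumption 2.*

The competing model may have any causal order and any error law. Example A.1 shows that $k=d$ is insufficient even for analytic mechanisms.

### 3.1 Identification of the structural equations

The proof has a local step and a global step.

**Proposition 1.** *Let two models in $\mathcal M_d$ be equivalent, and suppose that Assumptions 1 and 3 hold with $k=4d+2$. Then $\tilde T=MT+a$ near $y^0$ for some invertible $M$ and some $a$.*

To see why, let $d=0$. The conditional density of $Y$ is $\rho\{T(y)-g(x)\}$. Its Hessian at $\mu(x)$ has entries

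$$
\partial_iT(y)^TH\,\partial_lT(y)\Big|_{y=\mu(x)} .
$$

Entry $(i,l)$ depends on $y$ only through $(y_i,y_l)$, and two IVs move this pair over an open set. The whole matrix $DT^THDT$ is therefore known near $y^0$, including at points off the surface $\mu(\mathcal X)$. This forces $\tilde T\circ T^{-1}$ to be a local isometry between two constant quadratic forms.

**Proposition 2.** *Let two models in $\mathcal M_d$ be equivalent, and suppose that Assumptions 1–3 hold with $k=2(d+1)^2-1$. If $\tilde T=MT+a$ near $y^0$ with $M$ invertible, then the competing model is a recombination of the true one.*

Proposition 2 is what allows IVs with a small range to identify non-analytic mechanisms on all of $\mathbb R^p$.

### 3.2 Identification of the ARG, the DAG and causal effects

We next determine what recombination leaves unchanged.

**Theorem 2.** *Let a model with graph $\tilde G$ be a recombination of the true model.*

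*(i) Suppose that $f$ is additive and $f_{ij}$ is non-affine for every edge $i\to j$. Then $\mathrm{an}_G(j)\subseteq\mathrm{an}_{\tilde G}(j)$ for all $j$. If every edge of the competing model is also non-affine, the two ARGs coincide.*

*(ii) Suppose that $f$ is additive and, for each $i$, the constant $1$ and the derivatives $f'_{ij}$, with $j$ ranging over the children of $i$, are linearly independent. Then $G\subseteq\tilde G$, so $G$ is the unique minimal graph. Among recombinations with graph $G$, $f_j$ is determined up to a constant if and only if no parent $l$ of $j$ satisfies $\mathrm{pa}_G(l)\subseteq\mathrm{pa}_G(j)$.*

*(iii) Suppose that all $f_j$ and $\tilde f_j$ lie in a linear space $\mathcal F$ that contains the constants but no other affine function. Then $\tilde G=G$, the differences $\tilde f-f$ and $\tilde g-g$ are constant, and the two models have the same distribution under every intervention $\mathrm{do}(Y_S=y_S)$.*

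Part (iii) covers the functions with $f_j(y)/\|y\|\to0$ at infinity, including all bounded ones. The use of sublinear growth to separate causal effects from linear confounding is due to Li et al. (2024). Here it applies without Gaussian errors.

### 3.3 A single IV and discrete IVs

For additive models, one IV suffices outside an exceptional set of error densities. The same exceptional set works for all graphs, mechanisms and IV effects.

**Theorem 3.** *Let $q=1$ and $p\ge2$. Suppose that the true model is additive and satisfies Assumptions 1–3 with $k=1$. There is a nonzero polynomial $\Pi_p$, depending only on $p$, such that an equivalent additive model is a recombination in each of the following cases:*

*(i) $\rho$, $f$ and $\tilde f$ are $C^\infty$, and $\Pi_p$ is nonzero at the vector of partial derivatives of $\rho$ at $m$ of orders $2,\dots,4p^2+1$;*

*(ii) $p=2$ and $H$ is definite.*

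With interacting parents, one IV can fail to determine even the causal direction; see Example A.2.

Genetic IVs are discrete. For mechanisms in a finite-dimensional space, the number of IV values needed is again free of $p$.

**Theorem 4.** *Let $\mathcal B$ be a $K$-dimensional space of real analytic functions on $\mathbb R$ that contains the constants, and consider additive models with all $f'_{ij}\in\mathcal B$. Suppose that $X$ takes finitely many values $x_1,\dots,x_L$, each with positive probability, where $L\ge K^2$. Fix $f$ and $\rho$ such that Assumption 1 holds with $m$ the unique maximizer of $\rho$. Then, for Lebesgue almost every $(g(x_1),\dots,g(x_L))$, every equivalent model in this class is a recombination.*

For example, the nine joint genotypes of two variants suffice for cubic mechanisms on any number of genes.

## 4 Methodology and theory

Identification suggests searching for the sparsest model whose residuals are independent of the IVs. Saengkyongam et al. (2022) used residual independence to estimate a single equation. Like Zou et al. (2025), we measure dependence by distance covariance (Székely et al., 2007).

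### 4.1 Estimation of the graph and effects

Let $\{(f_\theta,g_\theta):\theta\in\Theta\}$ be a family of candidates from $\mathcal M_d$ that contains the true pair at $\theta_0$. Write $e_\theta=Y-f_\theta(Y)-g_\theta(X)$. For an independent and identically distributed sample of size $n$, the squared empirical distance covariance is

$$
Q_n(\theta)=\frac1{n^2}\sum_{s,t=1}^n\|e_\theta^{(s)}-e_\theta^{(t)}\|\,B_{st},
$$

where $(B_{st})$ is the doubly centered matrix of distances $\|X^{(s)}-X^{(t)}\|$.

**Algorithm 1.** Given the data and a threshold $\lambda_n>0$:

1. Form $\Theta_n=\{\theta:Q_n(\theta)\le\lambda_n\}$.
2. Choose $\hat\theta\in\Theta_n$ whose graph has the fewest edges, or any $\hat\theta$ if $\Theta_n$ is empty.
3. Return $\hat f=f_{\hat\theta}$ and its graph $\hat G$.

### 4.2 Theoretical guarantees

**Theorem 5 (Consistency).** *Suppose that Theorem 1 applies, and that either $f$ satisfies the condition of Theorem 2(ii) or all components of all $f_\theta$ lie in a space $\mathcal F$ as in Theorem 2(iii). Let $\Theta$ be a compact metric space on which $f_\theta(y)$ and $g_\theta(x)$ are continuous for each $y$ and $x$. Assume $\mathbb E\|X\|^2<\infty$ and $\mathbb E\sup_\theta\|e_\theta\|^2<\infty$. If $\lambda_n\to0$ and $n\lambda_n\to\infty$, then*

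$$
\mathbb P(\hat G=G)\to1 .
$$

*In the second case, also $\hat f(y)-\hat f(y')\to f(y)-f(y')$ in probability for all $y,y'$.*

The family $\Theta$ may be infinite-dimensional, and no lower bound on edge strength has to be known.

## 5 Discussion

For nonlinear additive mechanisms, two IVs with unrestricted direct effects reduce causal discovery under confounding to the choice of one constant matrix. Exclusion restrictions are needed at most to fix that matrix, and Theorem 2 gives other ways to do so. For fully linear systems our results give no information about the graph, so they complement those of Zou et al. (2025, 2026).

Several questions remain open. First, we have not shown that the second IV is ever necessary in additive models: the condition on $\Pi_p$ in Theorem 3 might be superfluous for every $p$. Second, Theorem 5 holds for fixed $p$ and gives no rate, and Algorithm 1 involves a nonconvex search that we have not evaluated numerically. Finally, feedback can make $\det DT$ nonconstant, and then critical points of $\rho$ no longer correspond to those of the conditional density.

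## Appendix A Examples of non-identification

**Example A.1 ($k=d$ is insufficient).** Let $1\le q=d\le p-2$, $f=0$, $\varepsilon\sim N(0,I_p)$, and $g(x)=\Lambda x$, where any $d$ rows of $\Lambda$ are linearly independent. Assumptions 1–3 hold with $k=d$. Choose $c\ne0$ supported on the first $d+1$ coordinates with $c^T\Lambda=0$, so that $c^TY=c^T\varepsilon$. Changing only the last equation to

$$
\tilde f_p(y)=\sin(c^Ty),\qquad\tilde\varepsilon_p=\varepsilon_p-\sin(c^T\varepsilon)
$$

gives an equivalent model in $\mathcal M_d$. It is not a recombination, because $T$ is affine and $\tilde T$ is not.

**Example A.2 (Reversal of all edges).** Identify $\mathbb R^4$ with $\mathbb C^2$. Let $X$ range over $(0,\pi/2)$, and let $\xi,\eta$ be independent standard complex normal variables, independent of $X$. For $\sigma,\tau>0$ with $\sigma^2+\tau^2=1$, put

$$
Z=e^{\mathrm iX}+\xi,\qquad W=e^{-\mathrm iX}+\tau e^{\mathrm iX}\xi+\sigma\eta .
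$$

Then

$$
W=\tfrac\tau2Z^2+\bigl(e^{-\mathrm iX}-\tfrac\tau2e^{2\mathrm iX}\bigr)+\bigl(\sigma\eta-\tfrac\tau2\xi^2\bigr).
$$

This is a model in $\mathcal M_1$ with all four edges from $Z$ to $W$, and it satisfies Assumptions 1–3 with $k=1$.

Now set $\xi'=\tau e^{\mathrm iX}\xi+\sigma\eta$ and $\eta'=\sigma\xi-\tau e^{-\mathrm iX}\eta$. Given $X$, this transformation is unitary, so $(\xi',\eta')$ is again standard normal and independent of $X$. Moreover,

$$
W=e^{-\mathrm iX}+\xi',\qquad Z=e^{\mathrm iX}+\tau e^{-\mathrm iX}\xi'+\sigma\eta'.
$$

The same calculation gives an equivalent model with every edge reversed.

## Appendix B Technical proofs

We start with a lemma used throughout. For two models in $\mathcal M_d$, put $N(i)=N_f(i)\cup N_{\tilde f}(i)$. Then $|N(i)|\le2d+1$, and both $\partial_iT$ and $\partial_i\tilde T$ depend only on $y_{N(i)}$.

**Lemma 1.** *Let two models be equivalent, let Assumption 1 hold, and fix $x_0\in\mathcal X$. Then $\tilde\varepsilon$ has a $C^2$ density $\tilde\rho$, and*

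$$
\rho\{T(y)-g(x)\}=\tilde\rho\{\tilde T(y)-\tilde g(x)\}\qquad\text{for all }y\in\mathbb R^p,\ x\in\mathcal X. \tag{2}
$$

*Moreover, there are a ball $U$ around $x_0$, a point $\tilde m$ and a nonsingular symmetric matrix $\tilde H$ such that*

$$
\tilde T\{\mu(x)\}-\tilde g(x)=\tilde m,\qquad\Gamma\{\mu(x)\}=0\qquad(x\in U), \tag{3}
$$

*where $\Gamma=DT^THDT-D\tilde T^T\tilde HD\tilde T$.*

*Proof.* The laws of $T^{-1}\{g(x)+\varepsilon\}$ and $\tilde T^{-1}\{\tilde g(x)+\tilde\varepsilon\}$ agree for almost every value $x$ of $X$, hence on a dense subset of $\mathcal X$. Both are weakly continuous in $x$, so they agree for all $x$. Since $T$ and $\tilde T$ have unit Jacobian, for each $x$ the $C^2$ function

$$
z\mapsto\rho\bigl[T\circ\tilde T^{-1}\{z+\tilde g(x)\}-g(x)\bigr]
$$

is a density of $\tilde\varepsilon$. Continuous densities of the same law coincide, which proves (2).

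Let $\tilde z(x)=\tilde T\{\mu(x)\}-\tilde g(x)$. Differentiating (2) in $y$ at $\mu(x)$ gives $\nabla\tilde\rho\{\tilde z(x)\}=0$. Differentiating twice, and using that both gradients vanish, gives

$$
DT^THDT=D\tilde T^T\,\nabla^2\tilde\rho\{\tilde z(x)\}\,D\tilde T\qquad\text{at }y=\mu(x).
$$

Thus $\tilde m=\tilde z(x_0)$ is a nondegenerate critical point of $\tilde\rho$, and is therefore isolated among its critical points. By continuity, $\tilde z\equiv\tilde m$ near $x_0$. Take $\tilde H=\nabla^2\tilde\rho(\tilde m)$. ∎

### B.1 Proof of Proposition 1

Fix $i,l$ and put $S=N(i)\cup N(l)$, so that $|S|\le4d+2$. The entry $\Gamma_{il}$ depends only on $y_S$. By Assumption 3, $\mu_S$ is a submersion at $x_0$, so $\mu_S(U)$ contains a neighborhood of $y_S^0$. By (3), $\Gamma_{il}$ vanishes near $y^0$ in $\mathbb R^p$. As there are finitely many entries, $\Gamma=0$ near $y^0$.

The $C^2$ map $\phi=\tilde T\circ T^{-1}$ therefore satisfies $D\phi^T\tilde HD\phi=H$ on a ball around $T(y^0)$. Put $b_{ijl}=(\partial_i\partial_j\phi)^T\tilde H\,\partial_l\phi$. This array is symmetric in its first two indices. Differentiating the last identity shows that it is antisymmetric in its last two. Hence

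$$
b_{ijl}=-b_{ilj}=-b_{lij}=b_{lji}=b_{jli}=-b_{jil}=-b_{ijl},
$$

so $b_{ijl}=0$. Since $\tilde HD\phi$ is invertible, all second derivatives of $\phi$ vanish on the ball. Thus $\phi$ is affine there, with invertible linear part. ∎

### B.2 Proof of Proposition 2

Shrink $U$ so that $\tilde T=MT+a$ on $\mu(U)$. By (3), $\tilde g=Mg+b$ on $U$, where $b=Mm+a-\tilde m$. Define

$$
\delta=M^{-1}(\tilde T-a)-T,\qquad\bar\rho(z)=\tilde\rho(Mz+a-b),\qquad V(y)=DT(y)^{-1}Dg(x_0).
$$

Then $\delta$ vanishes near $y^0$, the derivative $\partial_i\delta$ depends only on $y_{N(i)}$, and $V(y^0)=D\mu(x_0)$. Equation (2) becomes

$$
\rho\{T(y)-g(x)\}=\bar\rho\{T(y)-g(x)+\delta(y)\}\qquad(y\in\mathbb R^p,\ x\in U). \tag{4}
$$

We show that $\delta\equiv0$. Below, a *box* is a product of compact intervals of positive length.

*Step 1. Fix $i$ and let $S=N(i)$. If $y$ agrees with $y^0$ outside $S$, then $V_{N(l)}(y)$ has full row rank for every $l\in S$.*

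Let $R=N(l)\cup\bigcup_{s\in S}N_f(s)$. Since $N_f(l)$ is contained in the last union,

$$
|R|\le d+(2d+1)(d+1)=2(d+1)^2-1 .
$$

So $V_R(y^0)$ has full row rank. For $h\notin R$, symmetry of mixed derivatives gives $N_f(h)\cap S=\emptyset$, and hence $\partial_hT(y)=\partial_hT(y^0)$. Column $h$ of $E=DT(y)^{-1}DT(y^0)$ is therefore the $h$th unit vector.

It follows that the rows of $E$ indexed by $R$ vanish outside the columns in $R$, and that $\det E_{RR}=\det E=1$. From $V(y)=EV(y^0)$ we obtain $V_R(y)=E_{RR}V_R(y^0)$, which has full row rank. So does its submatrix $V_{N(l)}(y)$.

*Step 2. Suppose that $\delta=0$ on a box $B$, and that a box $B'$ is obtained by enlarging the $l$th interval of $B$. If $V_{N(l)}$ has full row rank throughout $B'$, then $\delta=0$ on $B'$.*

We treat the upper end of the interval; the lower end is symmetric. Write $N=N(l)$, and let $\alpha$ be the lower endpoint of the $l$th interval of $B$. Let $B_r$ be $B$ with this interval replaced by $[\alpha,r]$, and let $B_\infty$ be the union of these boxes. On $B_\infty$, integrating $\partial_l\delta$ from $y_l=\alpha$ shows that

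$$
\delta(y)=\Delta(y_N)
$$

for a continuous function $\Delta$ on the projection $C$ of $B_\infty$ to the coordinates $N$.

If the claim fails at the upper end, there is a largest $r$ with $\delta=0$ on $B_r$, and $B_r\subseteq B'$. Take any $w^*\in C$ with $w^*_l=r$. Extend it to $y^*\in B_r$ by placing the coordinates outside $N$ at the midpoints of their intervals. Put

$$
z^*=T(y^*)-g(x_0),\qquad\Psi(z,x)=T^{-1}\{z+g(x)\}.
$$

The derivative of $\Psi_N$ in $x$ at $(z^*,x_0)$ is $V_N(y^*)$, which has full row rank. The implicit function theorem gives open neighborhoods $Z$ of $z^*$ and $W$ of $w^*$, and a continuous map $x(z,w)$ on $Z\times W$, such that

$$
x(z^*,w^*)=x_0,\qquad\Psi_N\{z,x(z,w)\}=w .
$$

Shrink $Z$ and $W$ so that $x(z,w)\in U$ and the coordinates of $\Psi\{z,x(z,w)\}$ outside $N$ stay in their intervals. For $w\in W\cap C$ this point lies in $B_\infty$, so (4) yields

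$$
\rho(z)=\bar\rho\{z+\Delta(w)\}\qquad(z\in Z,\ w\in W\cap C).
$$

Taking $w=w^*$ shows that $\rho=\bar\rho$ on $Z$.

Suppose that $w_n\to w^*$ in $C$ with $\Delta(w_n)\ne0$. Then $\Delta(w_n)\to0$, and along a subsequence $\Delta(w_n)/\|\Delta(w_n)\|$ converges to a unit vector $v$. For each $z\in Z$ and all large $n$, we have $\rho\{z+\Delta(w_n)\}=\rho(z)$. Hence $v^T\nabla\rho=0$ on $Z$, contrary to Assumption 2.

Thus $\Delta$ vanishes on a neighborhood of $w^*$ in $C$. The face $\{w\in C:w_l=r\}$ is compact, so $\delta=0$ on $B_{r'}$ for some $r'>r$. This contradicts the choice of $r$.

*Step 3. The function $\delta$ vanishes identically.*

Fix $i$, let $S=N(i)$, and let $y^1$ agree with $y^0$ outside $S$. Choose a box $B^*$ whose intervals in $S$ contain $y^0_S$ and $y^1_S$ in their interiors, and whose other intervals are $[y^0_h-\eta,y^0_h+\eta]$. By Step 1 and compactness, for small $\eta$ all the matrices $V_{N(l)}$, $l\in S$, have full row rank throughout $B^*$.

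Decrease $\eta$ so that the cube of half-width $\eta$ around $y^0$ lies in $B^*$ and $\delta$ vanishes on it. Enlarging its intervals in $S$ one at a time, Step 2 gives $\delta=0$ on $B^*$. Hence $\partial_i\delta(y^1)=0$. Since $y^1_S$ was arbitrary and $\partial_i\delta$ depends only on $y_S$, we get $\partial_i\delta\equiv0$. This holds for every $i$, so $\delta\equiv0$.

*Step 4. Conclusion.*

We now have $\tilde T=MT+a$ everywhere. By (2), for each $x\in\mathcal X$,

$$
\tilde\varepsilon\overset d=M\varepsilon+a-\{\tilde g(x)-Mg(x)\}.
$$

Distinct translates of a probability law are distinct, so $\tilde g-Mg$ is constant on $\mathcal X$. The competing model is therefore a recombination. ∎

### B.3 Proof of Theorem 1

Recombinations are equivalent, as noted after Definition 2. The converse follows from Propositions 1 and 2, since $4d+2\le2(d+1)^2$.

In the analytic case, Proposition 1 and the identity theorem give $\tilde T=MT+a$ on $\mathbb R^p$. Step 4 above, which does not use Assumption 2, completes the proof. ∎

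### B.4 Proof of Theorem 2

(i) Since $D\tilde T=M\,DT$, for all $y,y'$ we have

$$
DT(y)^{-1}DT(y')=D\tilde T(y)^{-1}D\tilde T(y').
$$

Expand $D\tilde T^{-1}=\sum_{s=0}^{p-1}(D\tilde f)^s$. For $i\ne j$, the $(j,i)$ entry on the right then vanishes unless $i\in\mathrm{an}_{\tilde G}(j)$.

If $i$ is an unmediated parent of $j$ in $G$, the same expansion shows that the $(j,i)$ entry on the left is $f'_{ij}(y_i)-f'_{ij}(y'_i)$. This is not identically zero, so $i\in\mathrm{an}_{\tilde G}(j)$. Every edge of a longest directed path between two nodes is unmediated, which proves the inclusion. Equality follows by exchanging the two models.

(ii) The competing model is additive as well. Differentiating $\tilde T_j=\sum_lM_{jl}T_l+a_j$ in $y_i$ gives

$$
\tilde f'_{ij}=\mathbf 1(i=j)-M_{ji}+\sum_{l:\,i\to l}M_{jl}f'_{il}. \tag{5}
$$

For $i=j$ the left side is zero, so linear independence gives $M_{jj}=1$. For an edge $i\to j$ of $G$, the function $f'_{ij}$ then has coefficient one in (5), so $\tilde f'_{ij}\not\equiv0$. Thus $G\subseteq\tilde G$.

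Now let $\tilde G=G$, and suppose that $M_{jl}\ne0$ for some $l\ne j$. Equation (5) with $i=l$ has a nonzero constant term, so $l\in\mathrm{pa}_G(j)$. With $i\in\mathrm{pa}_G(l)$, it has a nonzero coefficient on $f'_{il}$, so $i\in\mathrm{pa}_G(j)$. Hence, if no parent $l$ of $j$ satisfies $\mathrm{pa}_G(l)\subseteq\mathrm{pa}_G(j)$, then $\tilde T_j=T_j+a_j$.

Conversely, if such an $l$ exists, replace $T_j$ by $T_j+T_l$. The resulting recombination has a graph contained in $G$, and hence equal to $G$. It changes $f_j$ by the nonconstant function $-T_l$.

(iii) The identity $\tilde T=MT+a$ reads $(I-M)y=\tilde f(y)-Mf(y)+a$. Each component of the right side lies in $\mathcal F$, so $M=I$. Then $\tilde f=f-a$, $\tilde g=g+b$ and $\tilde\varepsilon\overset d=\varepsilon+a-b$. The constants cancel within each equation, so the two models agree under every intervention. ∎

### B.5 Proof of Theorem 3

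Let $U$ be the interval in Lemma 1, and put $M(x)=(D\tilde T\,DT^{-1})\{\mu(x)\}$. It suffices to show that $M(x)$ is a constant $M$ on $U$. Indeed, $\partial_i\tilde T-M\partial_iT$ then vanishes on $\mu(U)$ and depends only on $y_i$. Since $\mu_i'(x_0)\ne0$, it vanishes near $y^0$. Proposition 2, which needs only $k=1$ when $d=0$, then applies.

*Case (i).* Fix $x\in U$, and define

$$
v(y)=DT(y)^{-1}g'(x),\qquad\tilde v(y)=D\tilde T(y)^{-1}\tilde g'(x).
$$

By the definition of $\mu$ and by (3), both equal $\mu'(x)$ at $y=\mu(x)$. Differentiating $DT(y)v(y)=g'(x)$ in $y$ gives $\frac{d}{dx}DT\{\mu(x)\}=-DT\,Dv$ at this point, and likewise for the competing model. Consequently,

$$
M'(x)=D\tilde T\,(Dv-D\tilde v)\,DT^{-1}\qquad\text{at }y=\mu(x). \tag{6}
$$

Let $h(y,x)$ be the common value in (2). Its two expressions give $\partial_xh=-v^T\nabla_yh=-\tilde v^T\nabla_yh$. In the coordinates $w=T(y)-T\{\mu(x)\}$, the vector field $\xi(w)=DT(y)\{v(y)-\tilde v(y)\}$ therefore satisfies

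$$
\xi(0)=0,\qquad\xi(w)^T\nabla\rho(m+w)=0 . \tag{7}
$$

By (6), it remains to prove that $A=D\xi(0)$ is zero. We show that $A\ne0$ forces the derivatives of $\rho$ at $m$ into a fixed proper algebraic set.

Put $\nu=4p^2+1$, and fix a causal order for each model. Consider as parameters the vector $\mu'(x)$ and the derivatives of orders $1,\dots,\nu$ of the $f_{ij}$ and $\tilde f_{ij}$ at $\mu_i(x)$. Their number is

$$
n_0=p+p(p-1)\nu=4p^4-4p^3+p^2 .
$$

We have $g'(x)=DT\,\mu'(x)$ and $\tilde g'(x)=D\tilde T\,\mu'(x)$ at $\mu(x)$. Also, $T$ and $\tilde T$ are triangular with unit diagonal in their respective orders. Hence the Taylor coefficients of $\xi$ up to degree $\nu-1$ are polynomials in these parameters.

Let $J$ be the space of polynomials in $w$ with terms of degrees $2,\dots,\nu$. Define $L_\xi:J\to J$ by truncating $\xi^T\nabla P$ at degree $\nu$. This map depends only on the coefficients of $\xi$ just described. By (7), the Taylor polynomial of $\rho(m+w)-\rho(m)$ lies in $\ker L_\xi$.

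With respect to degree, $L_\xi$ is block triangular. Its diagonal blocks are the maps $L_s:P\mapsto(Aw)^T\nabla P$ on homogeneous polynomials of degree $s$. Suppose that $A\ne0$, and choose a linear form $\ell$ with $(Aw)^T\nabla\ell\not\equiv0$. For nonzero $P\in\ker L_{s-1}$,

$$
L_s(\ell P)=\{(Aw)^T\nabla\ell\}\,P\ne0 .
$$

Thus $\operatorname{rank}L_s\ge\dim\ker L_{s-1}$. Since $p\ge2$, the homogeneous polynomials of degree $s-1$ have dimension at least $s$, so $\operatorname{rank}L_{s-1}+\operatorname{rank}L_s\ge s$. Summing over $s=3,5,\dots,\nu$ gives

$$
\operatorname{rank}L_\xi\ge3+5+\dots+\nu=4p^4+4p^2>n_0 .
$$

We use three standard facts about semialgebraic sets (Bochnak et al., 1998). The dimension of a set is at most that of its projection plus the largest fiber dimension. Projections are semialgebraic and do not increase dimension. Zariski closure preserves dimension.

By the first fact, the set of pairs (parameters, $P$) with $A\ne0$ and $L_\xi P=0$ has dimension less than $\dim J$. By the other two, its projection to $J$ lies in a proper algebraic set. Take the union over the finitely many pairs of orders, and let $\Pi_p$ be a nonzero polynomial vanishing on it. If $\Pi_p$ is nonzero at the derivatives of $\rho$, then $A=0$ for every $x\in U$, as required.

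*Case (ii).* Label the variables so that $G$ has no edge $2\to1$, and put $s(x)=f'_{12}\{\mu_1(x)\}$. Let $\Omega(x)$ be the common value of $DT^THDT$ and $D\tilde T^T\tilde HD\tilde T$ at $\mu(x)$. Then

$$
\Omega_{22}=H_{22},\qquad\Omega_{12}=H_{12}-sH_{22},\qquad\det\Omega=\det H .
$$

The matrices $H$ and $\tilde H$ are congruent, so both are definite and have nonzero diagonal entries.

If $\tilde G$ has no edge $2\to1$, the same formulas hold with tildes. Then $s-\tilde s$ is constant, and so is $M(x)$.

Otherwise $\tilde G$ has no edge $1\to2$, and

$$
\Omega_{11}=\tilde H_{11},\qquad\Omega_{12}=\tilde H_{12}-\tilde f'_{21}\{\mu_2(x)\}\tilde H_{11}.
$$

Now $\Omega_{12}^2=\tilde H_{11}H_{22}-\det H$ is constant, so $\Omega_{12}$ is constant by continuity. Both Jacobians are then constant along $\mu(U)$, and so is $M(x)$. ∎

### B.6 Proof of Theorem 4

As in Lemma 1, equation (2) holds at $x_1,\dots,x_L$. Its left side has the unique maximizer $\mu(x_s)$. Hence $\tilde T\{\mu(x_s)\}-\tilde g(x_s)$ is the unique maximizer of $\tilde\rho$ and does not depend on $s$. The Hessian calculation in Lemma 1 gives $\Gamma\{\mu(x_s)\}=0$ for all $s$.

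The entry $\Gamma_{il}$ belongs to

$$
\mathcal V_{il}=\operatorname{span}\{b_1(y_i)b_2(y_l):b_1,b_2\in\mathcal B\},
$$

a space of dimension $r\le K^2$ that does not depend on the competing model. For a basis $\psi_1,\dots,\psi_r$ of this space, $\det\{\psi_t(y^s)\}_{s,t\le r}$ is an analytic function of $(y^1,\dots,y^r)$. By linear independence it is not identically zero, so it is nonzero almost everywhere.

The map from $(g(x_s))_s$ to $(\mu(x_s))_s$ is a diffeomorphism. Thus, for almost every $g$ and all $i,l$, the only element of $\mathcal V_{il}$ vanishing at every $\mu(x_s)$ is zero. It follows that $\Gamma\equiv0$. The second paragraph of B.1, applied on all of $\mathbb R^p$, and Step 4 of B.2 finish the proof. ∎

### B.7 Proof of Theorem 5

Let $Q(\theta)$ be the squared population distance covariance of $e_\theta$ and $X$. Under finite first moments, Székely et al. (2007, Theorems 2, 3 and 5) proved that $Q_n(\theta)\to Q(\theta)$ almost surely, that $Q(\theta)=0$ exactly when $e_\theta\perp\!\!\!\perp X$, and that $nQ_n(\theta)$ converges in distribution in that case. Since $n\lambda_n\to\infty$, we have $\mathbb P(\theta_0\in\Theta_n)\to1$.

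Double centering does not increase the Frobenius norm. The triangle and Cauchy–Schwarz inequalities therefore give

$$
|Q_n(\theta')-Q_n(\theta)|\le4\bigl(\hat{\mathbb E}_n\|e_{\theta'}-e_\theta\|^2\bigr)^{1/2}\bigl(\hat{\mathbb E}_n\|X\|^2\bigr)^{1/2}.
$$

By dominated convergence, the expected supremum of $\|e_{\theta'}-e_\theta\|^2$ over a ball around $\theta$ tends to zero with the radius. By the strong law, each $\theta$ with $Q(\theta)>0$ thus has a neighborhood over which $\liminf_n\inf Q_n>0$ almost surely. Since $\lambda_n\to0$, every compact set on which $Q>0$ is eventually disjoint from $\Theta_n$, almost surely.

If $Q(\theta)=0$, then $(f_\theta,g_\theta,e_\theta)$ is an equivalent model, and its graph contains $G$ by Theorems 1 and 2. The set of $\theta$ whose graph omits an edge of $G$ is compact, because not depending on a coordinate is preserved under pointwise limits. On this set $Q>0$. So, with probability tending to one, every graph in $\Theta_n$ contains $G$ and $\theta_0\in\Theta_n$. On this event $\hat G=G$.

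In the second case, fix $y,y'$ and $\eta>0$. The set of $\theta$ with

$$
\|f_\theta(y)-f_\theta(y')-f(y)+f(y')\|\ge\eta
$$

is compact, and $Q>0$ on it by Theorem 2(iii). It therefore excludes $\hat\theta$ with probability tending to one. ∎
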